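# A Short Proof that Full Information Is Optimal Exactly in Series-Parallel Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mobility service that observes the state of a road network can influence selfish traffic by choosing what to announce. For a single commodity and affine costs with state-dependent offsets, Griesbach, Hoefer, Klimm, and Koglin proved that announcing the state is always optimal if and only if the network is series-parallel. Their proof analyzes the linear systems attached to all possible equilibrium supports. We give a short proof that uses no supports. For series-parallel networks, we compare the equilibrium for an averaged belief with the average of the equilibria along a single path. This yields concavity of the equilibrium cost in one line. For every other network, we give an explicit two-state instance, with positive slopes and finite offsets, in which silence is better than full revelation.

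## 1 Introduction

Drivers choose their routes without knowing the exact condition of the roads. A navigation service is better informed, and its announcements change the traffic equilibrium. If the service wants to minimize the expected total travel time, it faces a problem of *Bayesian persuasion*: it commits to a rule for sending public signals, and the drivers respond to each signal with a Wardrop equilibrium for their updated belief.

Finding the best rule is NP-hard, even for one commodity and affine costs in which only the offsets are uncertain (Bhaskar et al. 2016). It is therefore useful to know when the simplest rule, announcing the true state, cannot be improved. Griesbach et al. (2022, Theorem 2) showed that this is guaranteed precisely in series-parallel networks. The purpose of this paper is to give a simpler proof of their characterization.

### 1.1 Our Contribution

The main task is to show that, in a series-parallel network, the equilibrium cost is concave in the belief. The original proof has three stages. It first derives piecewise linearity from the Karush–Kuhn–Tucker conditions and weighted Laplacians. It then obtains strict monotonicity in the demand from the theory of $M$-matrices. Finally, an induction that repairs infeasible supports shows that the cost is the minimum of its affine pieces.

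Our proof (Theorem 1) needs none of these stages. Write a belief as an average of other beliefs, and take the same average of their equilibrium flows. The averaged flow need not be an equilibrium, but every path costs at least the average equilibrium cost under it. In a series-parallel network, the true equilibrium has a shortest path whose edges are all loaded at least as heavily as in the averaged flow. Concavity follows by evaluating this one path. The only induction is an elementary statement about two flows, in which costs and beliefs play no role (Lemma 1).

For the converse (Theorem 2), we follow Griesbach et al. in placing an uncertain offset on the bridge of a Braess subgraph. Their instance uses zero slopes and infinite costs, which the model excludes. We choose numbers that stay within the model and need no limiting argument.

The paper is self-contained except for two textbook results: the existence and uniqueness of equilibrium loads, and Menger's theorem. The latter is used only in the appendix, where we reprove the classical fact that a network that is not series-parallel has a Braess subgraph.

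### 1.2 Related Work

**Signaling in Congestion Games.** The persuasion framework is that of Kamenica and Gentzkow (2011). The characterization and its reduction to concavity are due to Griesbach et al. (2022). That paper also contains algorithms for optimal signaling, which we do not revisit. Griesbach et al. (2024) prove an analogous characterization for unknown demand, again by analyzing supports.

**Comparing Flows in Series-Parallel Networks.** Lemma 1 is due to Milchtaich (2006), who used it in his study of Braess's paradox. Acemoglu et al. (2018) apply it to agents who know different sets of edges, and Sekar et al. (2017) to agents who misestimate costs. The argument closest to ours is that of Cole et al. (2017). They use such a path to compare a population with diverse preferences to a population with the averaged preference. Our step is to apply the lemma to an average of equilibria for different beliefs. We are not aware of an earlier proof of the signaling theorem along these lines.

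**Forbidden Subgraphs.** The description of series-parallel networks by the absence of the Braess network (Braess 1968) goes back to Duffin (1965); see also Milchtaich (2006). For directed networks, see Chen et al. (2016) and Cenciarelli et al. (2016). We claim no novelty for Lemma 2. Its proof groups paths by common vertices, in the spirit of Milchtaich's treatment of undirected networks.

## 2 Model and Preliminaries

A *network* is a finite directed graph $G=(V,E)$, possibly with parallel edges, together with vertices $s\neq t$ such that every vertex and every edge lies on an $s$–$t$ path. All paths are simple. The requirement is only a normalization, since vertices and edges on no $s$–$t$ path do not affect the game and can be deleted.

A network is *series-parallel* if it is a single edge $(s,t)$ or a composition of two series-parallel networks $G_1$ and $G_2$. A *serial composition* identifies the destination of $G_1$ with the source of $G_2$. A *parallel composition* identifies the two sources and identifies the two destinations.

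A *flow* $x$ assigns a weight $x_S\ge 0$ to every $s$–$t$ path $S$. Its *value* is $|x|=\sum_S x_S$, and its *load* on an edge $e$ is $x_e=\sum_{S\ni e}x_S$.

An instance on $G$ consists of a demand $d>0$, a finite set $\Theta$ of states, a prior $\mu^*\in\Delta(\Theta)$, and cost functions
$$c_e^\theta(z)=a_ez+b_e^\theta\qquad\text{with } a_e>0 \text{ and } b_e^\theta\ge0 .$$
Under a belief $\mu\in\Delta(\Theta)$ and a flow $x$, the cost of an edge and the cost of a path are
$$c_e(x_e\mid\mu)=a_ex_e+\sum_{\theta\in\Theta}\mu_\theta b_e^\theta,\qquad c_S(x\mid\mu)=\sum_{e\in S}c_e(x_e\mid\mu).$$
Note that $c_S$ is a linear function of the pair $(x,\mu)$.

A flow $x$ of value $d$ is a *Wardrop equilibrium* for $\mu$ if every path $S$ with $x_S>0$ minimizes $c_S(x\mid\mu)$. An equilibrium exists for every $\mu$, and its loads are unique (Beckmann et al. 1956). We write $\lambda(\mu)$ for the cost of a shortest $s$–$t$ path in equilibrium. The total cost of the equilibrium is then $C(\mu)=d\,\lambda(\mu)$.

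We use the following standard property of an equilibrium $x$ for $\mu$:
$$c_S(x\mid\mu)\ge\lambda(\mu)\ \text{ for every $s$–$t$ path } S,\ \text{ with equality if } x_e>0 \text{ for all } e\in S. \tag{1}$$
The inequality is the definition of $\lambda(\mu)$. For the equality, let $\psi_v$ be the distance from $s$ to $v$ under the equilibrium costs. An edge $(v,w)$ with positive load lies on a shortest $s$–$t$ path, so its cost is $\psi_w-\psi_v$. Along $S$, these differences sum to $\psi_t=\lambda(\mu)$.

A *signaling scheme* $\Phi$ specifies the joint probability $\varphi_{\theta,\sigma}$ of each state $\theta$ and each signal $\sigma$ from a finite set, subject to $\sum_\sigma\varphi_{\theta,\sigma}=\mu^*_\theta$. Signal $\sigma$ has probability $\varphi_\sigma=\sum_\theta\varphi_{\theta,\sigma}$, which we may assume to be positive. It induces the belief $\mu_\sigma$ with entries $\varphi_{\theta,\sigma}/\varphi_\sigma$. A scheme is *optimal* if it minimizes
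$$C(\Phi)=\sum_\sigma\varphi_\sigma\,C(\mu_\sigma).$$
*Full information revelation* announces the state. It costs $\sum_\theta\mu^*_\theta\,C(\chi_\theta)$, where $\chi_\theta$ is the belief concentrated on $\theta$. *No-signaling* sends the same signal in all states and costs $C(\mu^*)$.

## 3 Structural Properties

Each direction of the characterization rests on one fact about graphs. The first compares two arbitrary flows.

**Lemma 1** (Milchtaich 2006)**.** *Let $x$ and $y$ be flows in a series-parallel network with $|x|>0$ and $|x|\ge|y|$. Then there is an $s$–$t$ path $S$ with $x_e>0$ and $x_e\ge y_e$ for all $e\in S$.*

*Proof.* We use induction on the number of edges. For a single edge, the claim is the hypothesis.

In a serial composition, $x$ and $y$ induce flows of values $|x|$ and $|y|$ in each of the two parts. Concatenate the two paths given by induction.

In a parallel composition, $x$ and $y$ split into flows $x^j$ and $y^j$ in the parts $G_j$, $j\in\{1,2\}$. Some part satisfies $|x^j|>0$ and $|x^j|\ge|y^j|$. Indeed, if $x$ uses only one part, that part qualifies. If $x$ uses both, one of them qualifies because $|x^1|+|x^2|\ge|y^1|+|y^2|$. Apply induction to this part. ∎

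For the second fact, a *Braess subgraph* of $G$ consists of four distinct vertices $p,u,v,q$ and seven directed paths:

- five *segments*, from $p$ to $u$, from $p$ to $v$, from $u$ to $v$, from $u$ to $q$, and from $v$ to $q$;
- two *tails*, from $s$ to $p$ and from $q$ to $t$, each of which may be a single vertex.

The seven paths are disjoint except for the common endpoints named here. In particular, a Braess subgraph contains exactly three $s$–$t$ paths.

**Lemma 2.** *A network without a Braess subgraph is series-parallel.*

This is the directed form of Duffin's theorem. A short proof is given in the appendix.

## 4 Full Information Revelation

We begin with the positive direction.

**Theorem 1.** *For every instance on a series-parallel network, $C$ is concave on $\Delta(\Theta)$, and full information revelation is optimal.*

*Proof.* Let $\mu=\sum_i\alpha_i\mu^i$ be a convex combination of beliefs. Let $x$ be an equilibrium for $\mu$, let $x^i$ be an equilibrium for $\mu^i$, and put $y=\sum_i\alpha_ix^i$. Both $x$ and $y$ are flows of value $d$. For the path $S$ that Lemma 1 provides, we have
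$$\lambda(\mu)\;=\;c_S(x\mid\mu)\;\ge\;c_S(y\mid\mu)\;=\;\sum_i\alpha_i\,c_S(x^i\mid\mu^i)\;\ge\;\sum_i\alpha_i\,\lambda(\mu^i). \tag{2}$$
The first step is the equality in (1), since $x_e>0$ on $S$. The second holds since $x_e\ge y_e$ on $S$. The third is the linearity of $c_S$, and the fourth is the inequality in (1). Hence $C=d\lambda$ is concave.

Now let $\Phi$ be any scheme. Applying concavity to $\mu_\sigma=\sum_\theta(\varphi_{\theta,\sigma}/\varphi_\sigma)\chi_\theta$ gives
$$C(\Phi)=\sum_\sigma\varphi_\sigma\,C(\mu_\sigma)\;\ge\;\sum_\sigma\sum_\theta\varphi_{\theta,\sigma}\,C(\chi_\theta)=\sum_\theta\mu^*_\theta\,C(\chi_\theta),$$
and the right-hand side is the cost of full information revelation. ∎

For the converse, we first treat the Braess network itself.

**Example 1.** Let the vertices be $p=s$, $u$, $v$, and $q=t$, and let the demand be $2$. The edges have the following costs.

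| edge | $(p,u)$ | $(p,v)$ | $(u,v)$ | $(u,q)$ | $(v,q)$ |
|---|---|---|---|---|---|
| cost | $2z$ | $z+6$ | $z+\beta$ | $z+6$ | $2z$ |

There are two equally likely states, with $\beta=0$ in $\theta_1$ and $\beta=10$ in $\theta_2$. Under the prior, the expected offset is $\beta=5$.

- For $\beta=0$, send both units along $p,u,v,q$. All three paths then cost $10$, so this is an equilibrium.
- For $\beta\ge5$, send one unit along each of $p,u,q$ and $p,v,q$. These paths cost $9$ and the third costs $4+\beta\ge9$, so this is an equilibrium.

Thus $\lambda(\chi_{\theta_1})=10$ and $\lambda(\chi_{\theta_2})=\lambda(\mu^*)=9$. Full information revelation costs $19$, whereas no-signaling costs $18$. ∎

Transferring the example to a Braess subgraph completes the characterization.

**Theorem 2** (Griesbach et al. 2022)**.** *Full information revelation is optimal for every instance on a network $G$ if and only if $G$ is series-parallel.*

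*Proof.* Theorem 1 gives the "if" direction. Suppose that $G$ is not series-parallel. By Lemma 2, it has a Braess subgraph $H$. Let $k$ be the total number of edges in the two tails of $H$. Keep the demand, the states, and the prior of Example 1, and assign costs as follows:

- each edge of a segment with $n$ edges gets $1/n$ times the cost function of the corresponding edge in Example 1;
- each edge of a tail gets the cost function $z$;
- each edge outside $H$ gets the cost function $z+10+2k$.

All slopes are positive and independent of the state, and all offsets are finite and non-negative.

Route either flow of Example 1 through $H$. Every tail edge has load $2$, so each of the three paths in $H$ costs exactly $2k$ more than in the example. Every other $s$–$t$ path contains an edge outside $H$ and costs at least $10+2k$. Hence both flows remain equilibria for their respective beliefs. Full information revelation therefore costs $19+4k$, whereas no-signaling costs $18+4k$. ∎

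The choice of demand is immaterial: multiplying all slopes by $2/d$ gives a counterexample for any prescribed demand $d>0$.

## 5 Discussion

The form of the cost functions enters the proof of Theorem 1 only through their monotonicity and the third step of (2). This has two immediate consequences.

First, let $c_e^\theta(z)=f_e(z)+b_e^\theta$, where $f_e$ is non-negative, continuous, strictly increasing, and concave. By Jensen's inequality, the third step of (2) holds with "$\ge$". Hence Theorem 1 extends to these costs, although $C$ need no longer be piecewise linear. The step can fail for quadratic costs and for state-dependent slopes, and Griesbach et al. (2022) give counterexamples to the theorem in both cases.

Second, in the unknown-demand model of Griesbach et al. (2024), flows have value $1$, state $\theta$ has a demand $d_\theta>0$, and
$$c_e(z\mid\mu)=\sum_\theta\mu_\theta\,(a_ed_\theta^2\,z+b_ed_\theta).$$
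Let $x^\theta$ be an equilibrium for $\chi_\theta$, and let $y$ be the average of the flows $x^\theta$ with weights proportional to $\mu_\theta d_\theta^2$. Then $c_S(y\mid\mu)=\sum_\theta\mu_\theta\,c_S(x^\theta\mid\chi_\theta)$ for every path $S$, so (2) gives $C(\mu)\ge\sum_\theta\mu_\theta\,C(\chi_\theta)$. The same argument thus proves the "if" direction of their characterization as well.

## Appendix: Deferred Proof from Section 3

Call a vertex *inner* if it differs from $s$ and $t$. We use the following case of the directed version of Menger's theorem (Menger 1927): if there is no edge $(s,t)$ and any two $s$–$t$ paths share an inner vertex, then some inner vertex lies on all $s$–$t$ paths.

**Lemma 2.** *A network without a Braess subgraph is series-parallel.*

*Proof.* We use induction on the number of edges. A single edge is series-parallel, so let $G$ have at least two edges. For $s$–$t$ paths $S$ and $T$, write $S\sim T$ if they are equal or share an inner vertex.

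This relation is transitive. Otherwise, there are paths $S_1$ and $S_2$ without a common inner vertex and a path $T$ that shares inner vertices with both. List the inner vertices of $T$ that lie on $S_1$ or $S_2$, in their order along $T$. Some two consecutive entries $u$ and $v$ lie on different paths. Then $S_1$, $S_2$, and the part of $T$ from $u$ to $v$ form a Braess subgraph with $p=s$ and $q=t$, a contradiction.

Thus $\sim$ is an equivalence relation. Note that an edge $(s,t)$ lies on no other $s$–$t$ path and forms a class by itself.

**First case: There are at least two classes.** Let $G_1$ be the union of the paths in one class, and let $G_2$ be the union of all other paths. These networks share no inner vertex and no edge, so $G$ is their parallel composition. Both have fewer edges than $G$ and no Braess subgraph. By induction, they are series-parallel.

**Second case: There is one class.** Since $G$ has at least two edges, it has no edge $(s,t)$. By Menger's theorem, some inner vertex $m$ lies on all $s$–$t$ paths. Cut every such path at $m$. Let $G_1$ be the union of the initial pieces and $G_2$ the union of the final pieces. A common vertex of $G_1$ and $G_2$ other than $m$ would give a walk, and hence a path, from $s$ to $t$ that avoids $m$. Therefore $G$ is the serial composition of the smaller networks $G_1$ and $G_2$. A Braess subgraph of either one would extend to a Braess subgraph of $G$, by prolonging a tail through the other. By induction, both are series-parallel. ∎
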